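\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=2.7cm]{geometry}
\setlist[enumerate]{label=\normalfont(\roman*),leftmargin=2.5pc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sE}{\mathsf{E}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Del~Pezzo surfaces with a single quotient singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavey--Prince classified the del~Pezzo surfaces whose only singular point has type $\frac1k(1,1)$. We classify those whose only singular point is an arbitrary quotient singularity, with no condition on the Picard rank or the index. For cyclic and dihedral singularities the deformation families of each degree are counted by triangulations of a polygon with explicit bounds at the vertices. For tetrahedral, octahedral and icosahedral singularities we list the families. We also determine how the families are grouped into cascades; one singularity can have arbitrarily many cascades, or none.
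\end{abstract}
\maketitle

%----------------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------------

The ten families of smooth del~Pezzo surfaces are linked to one another by blow-ups of points, and Reid--Suzuki~\cite{RS} found a similar \emph{cascade} among the surfaces with one $\frac13(1,1)$ point. Cavey--Prince~\cite[Theorem~1.1]{CP} proved that, for $k>3$, the surfaces with one $\frac1k(1,1)$ point form exactly $k+6$ families, all lying in one cascade. The points $\frac1k(1,1)$ are the quotient singularities which are resolved by one curve. In this article we obtain the classification for every quotient singularity.

We work over $\CC$. A \emph{del~Pezzo surface} is a normal projective surface $X$ with quotient singularities and $-K_X$ ample. We say that $X$ has \emph{type $\sigma$} if it has exactly one singular point and this point is isomorphic to $\sigma$. A \emph{family} is an equisingular deformation class (see~\S\ref{sec:deformations}).

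Given a sequence of positive integers $w=(w_1,\dots,w_m)$, let $\cT(w)$ be the set of triangulations of a convex polygon with vertices $v_1,\dots,v_m$ in which at most $w_i$ triangles meet at $v_i$. If $m\le2$ then $\cT(w)$ has one element, the triangulation with no triangles. To a chain of integers $[b_1,\dots,b_r]$ we attach the sequences
\begin{align*}
w_2&=(b_1+b_r,\,b_2,\dots,b_{r-1}),\\
w_h&=(b_1+1,\,b_2,\dots,b_{r-1},\,b_r+1,\,\underbrace{2,\dots,2}_{h-3})\qquad(h\ge3).
\end{align*}
Here $w_2$ is empty if $r\le2$, and $w_h=(b_1+2,2,\dots,2)$ if $r=1$ and $h\geq 3$.

Let $\sigma=\frac1n(1,q)$, let $n/q=[b_1,\dots,b_r]$ be its Hirzebruch--Jung continued fraction, and let $0<q'<n$ be the inverse of $q$ modulo $n$. When $q+q'+2>n$ we need one more sequence. Arrange $b_1,\dots,b_r,1$ in a circle. While there are at least three entries and exactly one of them is $1$, delete that entry and subtract one from both of its neighbours. If the result is $(1,c_1,\dots,c_l,1)$ with $l\ge3$, put $w_1=(c_1+c_l-1,c_2,\dots,c_{l-1})$. Otherwise let $w_1$ be empty.

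\begin{thm}\label{thm:cyclic}
A del~Pezzo surface of type $\frac1n(1,q)$ has degree
\[
K_X^2=h-2+\frac{q+q'+2}{n}
\]
for an integer $h\ge1$. For each $h$ which makes this number positive, the families of this degree are in bijection with $\cT(w_h)$ if $q\ne q'$, and with $\cT(w_h)$ modulo reflection if $q=q'$.
\end{thm}

The reflection is the one induced by reversing the chain: it fixes $v_1$ if $h\le2$, and sends $v_i$ to $v_{r+1-i}$ for $i\le r$ if $h\ge3$. The case $r=1$ gives the $k+6$ families of Cavey--Prince; see Example~\ref{eg:CP}.

By Brieskorn~\cite{Br}, the resolution graph of a non-cyclic quotient singularity is a \emph{fork}. It consists of a central curve of self-intersection $-b\le-2$ and three chains $A_1=[2]$, $A_2$, $A_3$, called \emph{arms}, which we read from the centre outwards. The singularity is \emph{dihedral} if $A_2=[2]$. Otherwise it is \emph{polyhedral}, and $(A_2,A_3)$ is one of the fifteen pairs below.

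\begin{thm}\label{thm:fork}
Let $\sigma$ be a non-cyclic quotient singularity.
\begin{enumerate}
\item Let $\sigma$ be dihedral with $A_3=[b_1,\dots,b_r]$, and let $h\geq1$. The number of families of type $\sigma$ with $\lceil K_X^2\rceil=h$ is $|\cT(w_{h+1})|$, where $w_{h+1}$ is formed from the chain $[2,b-1,b_1,\dots,b_r]$. The only exception is $A_3=[2]$, $h=4$, where the number is one less.
\item If $\sigma$ is polyhedral, the total number of families of type $\sigma$ is as follows.
\[
\begin{array}{cc||c|c|c|c|c}
A_2&A_3&b=2&b=3&b=4&b=5&b\ge6\\\hline
{[3]}&[3]&6&7&8&9&b+4\\
{[3]}&[2,2]&7&12&13&14&b+9\\
{[2,2]}&[2,2]&3&7&10&11&b+6\\\hline
{[3]}&[4]&9&10&11&12&b+7\\
{[2,2]}&[4]&8&14&15&16&b+11\\
{[3]}&[2,2,2]&5&7&13&15&2b+5\\
{[2,2]}&[2,2,2]&2&4&9&13&2b+3\\\hline
{[3]}&[5]&10&11&12&13&b+8\\
{[2,2]}&[5]&9&16&17&18&b+13\\
{[3]}&[3,2]&8&13&14&15&b+10\\
{[3]}&[2,3]&9&15&16&17&b+12\\
{[2,2]}&[3,2]&7&15&18&19&b+14\\
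{[2,2]}&[2,3]&5&15&19&20&b+15\\
{[3]}&[2,2,2,2]&2&2&3&8&b+3\\
{[2,2]}&[2,2,2,2]&1&2&2&6&b+3
\end{array}
\]
\end{enumerate}
\end{thm}

Both parts follow from Theorem~\ref{thm:list}, which lists the families together with their degrees. Every family, cyclic or not, is constructed by explicit blow-ups.

Join two families if a member of one is the blow-up of a member of the other at a smooth point, and call the connected components of the resulting graph \emph{cascades}.

\begin{thm}\label{thm:cascade}
Every cascade of type $\sigma$ contains exactly one family with $K_X^2\le1$, and this family is reached from each of the others by blowing up general points. In particular, Theorems~\ref{thm:cyclic} and~\ref{thm:list} determine the cascades. Their number is unbounded as $\sigma$ varies.
\end{thm}

Earlier classifications of surfaces with one singular point impose a further condition. Kojima~\cite{Koj} treats Picard rank one, Wang~\cite{Wa} rank two and index three, and Dais~\cite{Da} the toric case. Our results also overlap with the classifications in index two~\cite{AN,Na} and index three~\cite{FY}, and with those of Corti--Heuberger~\cite{CH} and Miura~\cite{Mi}; all of these allow several singular points. The closest work is that of Urz\'ua--Z\'u\~niga~\cite{UZ}, which extends Hacking--Prokhorov~\cite{HP}. They describe del~Pezzo surfaces with one Wahl singularity by marking its chain with zero continued fractions.

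Cavey--Prince use the directed minimal model program. We study instead the linear system $|-K_Y-E|$ on the minimal resolution $Y$, where $E$ is the reduced exceptional divisor. This system is canonically attached to $X$, so it tells families apart as well as producing them. In the cyclic case it closes $E$ up to an anti-canonical cycle, and we pass to a toric model in the sense of Gross--Hacking--Keel~\cite{GHK}. In the non-cyclic case it has a fixed part, whose multiplicities we determine in~\S\ref{sec:fixed}. The link between triangulations and chains of rational curves goes back to Conway--Coxeter~\cite{CC}, Christophersen~\cite{Ch} and Stevens~\cite{St}. Related blow-down arguments appear in the work of Lisca~\cite{Li} and Golla--Lisca~\cite{GL} on symplectic fillings.

\begin{rem}
The theorem of Cavey--Prince also provides toric degenerations, and embeddings of codimension at most two in toric varieties. We do not extend that part of their statement.
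\end{rem}

%----------------------------------------------------------------------
\section{Preliminaries on Pairs}
%----------------------------------------------------------------------

\subsection{Minimal resolutions}

The \emph{weight} of a curve $C$ on a smooth surface is $-C^2$. The \emph{determinant} of a chain is the determinant of the negative of its intersection matrix; the empty chain has determinant $1$. A \emph{tip} of a fork is the last curve of an arm. Fix a quotient singularity $\sigma$.

\begin{dfn}
A \emph{pair} $(Y,E)$ is a smooth projective rational surface $Y$ with a simple normal crossing divisor $E=\sum E_i$ of smooth rational curves, whose weighted dual graph is identified with the minimal resolution graph of $\sigma$. Write $b_i$ for the weight of $E_i$, $\nu_i$ for its valency, and $\alpha_i\in(0,1]$ for its log discrepancy. Set
\[
M=-K_Y-E,\qquad H=M+\sum\alpha_iE_i,\qquad h=M^2+2 .
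\]
We call $h$ the \emph{level} of the pair.
\end{dfn}

Adjunction and Riemann--Roch give, for any tree of smooth rational curves,
\begin{equation}\label{eq:basic}
M\cdot E_i=2-\nu_i,\qquad M\cdot E=2,\qquad\chi(M)=h,\qquad K_Y^2=h-\sum(b_i-2).
\end{equation}
Since $H\cdot E_i=0$, we have
\[
H^2=H\cdot M=h-\gamma,\qquad\text{where }\gamma=2-\sum(2-\nu_i)\alpha_i .
\]
For $\frac1n(1,q)$ the two ends of the chain have log discrepancies $(q+1)/n$ and $(q'+1)/n$. Hence
\begin{equation}\label{eq:gamma}
\gamma=2-\frac{q+q'+2}{n}\in[0,2).
\end{equation}
For a fork with centre $E_0$, let $\bar d_i$ be the determinant of $A_i$, and $\bar e_i$ the determinant of $A_i$ without its tip. That tip has log discrepancy $(\alpha_0+\bar e_i)/\bar d_i$. With $\epsilon=\sum1/\bar d_i-1>0$ we find $\gamma=2-\sum\bar e_i/\bar d_i-\epsilon\alpha_0$. Since $1\le\bar e_i<\bar d_i$, it follows that
\begin{equation}\label{eq:gammafork}
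0\le\epsilon(1-\alpha_0)\le\gamma<1 .
\end{equation}

Quotient singularities are rational and are determined by their graphs~\cite{Br}. So $E$ contracts to a point of type $\sigma$ on a projective surface $X$, and $H$ is the pull-back of $-K_X$. By~\eqref{eq:basic}, the Picard rank of $X$ is $10-h+\sum(b_i-3)$.

We call the pair \emph{del~Pezzo} if $X$ is, that is, if $H^2>0$ and $H\cdot G>0$ for every curve $G\not\subset E$. This condition is open in families: it says that $H-tZ$ is ample for some $t>0$, where $Z$ is a fixed effective divisor supported on $E$ with $Z\cdot E_i<0$ for all $i$. Del~Pezzo surfaces are rational, so each one of type $\sigma$ comes from a pair.

\begin{lem}\label{lem:basic}
A del~Pezzo pair has $h>\gamma$ and $h^0(M)\ge h\ge1$. Every negative curve not contained in $E$ is a $(-1)$-curve.
\end{lem}
\begin{proof}
We have $h-\gamma=H^2>0$ and $\gamma\ge0$. Since $H$ is nef and $H\cdot(K_Y-M)=-2H^2<0$, we have $h^2(M)=0$, and so $h^0(M)\ge h$. A curve $G\not\subset E$ satisfies $-K_Y\cdot G\ge H\cdot G>0$, which gives the last claim.
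\end{proof}

The next lemma uses a dichotomy familiar from the rank one case; compare~\cite{Zh}.

\begin{lem}\label{lem:twice}
Let $(Y,E)$ be a pair with $|M|\ne\emptyset$. If $C$ is a $(-1)$-curve with $C\cdot E\ge2$, then $M\sim C$.
\end{lem}
\begin{proof}
Riemann--Roch gives $h^0(K_Y+E+C)\ge C\cdot E-1>0$. Thus $C-M$ and $M$ are both effective classes, and $M\not\sim0$. As $|C|=\{C\}$, we get $M\sim C$.
\end{proof}

\subsection{Deformations}\label{sec:deformations}

A deformation of a pair is a smooth proper deformation of $Y$ together with all the curves $E_i$. Two del~Pezzo surfaces of type $\sigma$ lie in the same \emph{family} if, up to a symmetry of the graph, their pairs are connected by deformations through del~Pezzo pairs.

We use Kodaira's stability theorem~\cite{Kod} throughout. A smooth rational curve of self-intersection at least $-1$ extends to every small deformation of the surface, and a $(-1)$-curve can be contracted in the whole deformation. Linear equivalences between such curves and $K_Y$ also persist, because linear and numerical equivalence agree on a rational surface.

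The following lemma spares us from checking ampleness in each construction. Its first step is a version of the unobstructedness argument of~\cite{HP}.

\begin{lem}\label{lem:deform}
A pair with $|M|\ne\emptyset$ and $h>\gamma$ has arbitrarily small deformations which are del~Pezzo.
\end{lem}
\begin{proof}
Let $G$ be either zero or a smooth irreducible curve not contained in $E$. By Serre duality,
\begin{equation}\label{eq:vanish}
H^2\big(T_Y(-\log G)(-E)\big)^\vee=H^0\big(\Omega^1_Y(\log G)(-M)\big)\subset H^0\big(\Omega^1_Y(\log G)\big)=0 .
\end{equation}
The sheaf $T=T_Y(-\log E)$ contains $T_Y(-E)$ with quotient supported on $E$, so the case $G=0$ gives $H^2(T)=0$. The versal deformation of the pair has tangent space $H^1(T)$ and obstructions in $H^2(T)$~\cite{Ka}, so its base $B$ is smooth. Shrink $B$ so that the Kodaira--Spencer map is surjective, and $h^2(M)=0$, at every point. Then $|M|\neq\emptyset$ on every fibre, since $\chi(M)=h\ge1$.

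Let $G\not\subset E$ be a negative curve on any fibre. If $p_a(G)>0$ then $K_Y+G$ is effective, so $G\sim(K_Y+G)+M+E$ is equivalent to an effective divisor containing $E$. This is impossible, and therefore $G$ is smooth and rational.

Suppose that $G^2\le-2$, so that the normal bundle has $H^1(N_G)\ne0$. By~\eqref{eq:vanish}, the maps
\[
H^1(T_Y(-E))\longrightarrow H^1(N_G(-E))\longrightarrow H^1(N_G)
\]
are surjective. Their composite factors through $H^1(T)$, so $G$ fails to extend to first order in some tangent direction of $B$. The relative Douady space has countably many components. By Sard's theorem, the fibres containing such a curve therefore lie over a set of measure zero.

On any other fibre the negative curves are the $E_i$ and $(-1)$-curves $C$. If $C\cdot E\le1$, then $H\cdot C$ is $1$ or some $\alpha_i$. If $C\cdot E\ge2$, then $H\cdot C=H^2>0$ by Lemma~\ref{lem:twice}. Since $H$ is effective, it is nef. By the Hodge index theorem, it vanishes only on the $E_i$.
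\end{proof}

\begin{dfn}
A class of pairs is \emph{good} if:
\begin{enumerate}[label=(G\arabic*)]
\item it is non-empty, and its members have $|M|\neq\emptyset$ and $h>\gamma$;
\item it is closed under small deformations;
\item up to symmetries of the graph, all its del~Pezzo members occur in one deformation over an irreducible variety.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:good}
A good class has del~Pezzo members, and they lie in one family. Suppose that a collection of good classes is permuted by the symmetries of the graph, and that each del~Pezzo pair belongs to exactly one of them. Then the families of type $\sigma$ correspond bijectively to the orbits of classes.
\end{lem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:deform} and the openness of the del~Pezzo condition. By~(G2), the orbit of the class is locally constant in any deformation of del~Pezzo pairs. This gives the second claim.
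\end{proof}

To verify~(G3) we exhibit the pairs as the outcome of a prescribed sequence of blow-ups. Each centre will be either a specified node or a varying point on a specified curve, so the parameter space is irreducible.

\subsection{Triangulations}

The \emph{count} $\kappa(v)$ of a vertex in a triangulation is the number of triangles containing it. An \emph{ear} is a vertex of count $1$. Removing an ear lowers the counts of its two neighbours by one, just as contracting a $(-1)$-curve in a chain lowers the adjacent weights.

A triangulated polygon with at least three vertices has an ear different from any two given adjacent vertices. Hence every triangulation is built from any one of its sides by adding ears, and it is determined by the counts at the vertices off that side.

\begin{lem}\label{lem:twos}
Let $a\ge1$, and consider the triangulations of the polygon $v_1,\dots,v_r,z_1,\dots,z_a$ with $\kappa(z_i)\le2$ for all $i$. If $r\ge2$, they are obtained from the triangulations of $v_1,\dots,v_r$ in the following ways:
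\begin{enumerate}[label=\normalfont(\alph*)]
\item if $r\ge3$, delete the side $v_rv_1$ and join every $z_i$ to the third vertex $v_j$ of the triangle on that side, which adds $a$ to $\kappa(v_j)$;
\item join every $z_i$ to $v_r$, which adds $a$ to $\kappa(v_r)$ and $1$ to $\kappa(v_1)$;
\item join every $z_i$ to $v_1$, which adds $a$ to $\kappa(v_1)$ and $1$ to $\kappa(v_r)$.
\end{enumerate}
These are all distinct, except that {\rm(b)} and {\rm(c)} agree when $a=1$. If $r=1$, the only such triangulations are the fan at $v_1$ and, for $a=3$, the one with diagonal $z_1z_3$. In all cases the triangulation is determined by $\kappa(v_1),\dots,\kappa(v_r)$.
\end{lem}
\begin{proof}
Each $z_i$ lies on at most one diagonal. If a diagonal joins two of the $z_i$, the other edges of both adjacent triangles are therefore sides. The polygon is then a quadrilateral, with $r=1$ and $a=3$. This settles the case $r=1$.

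Let $r\geq2$. If $a=1$, we are in case~(a) or~(b) according as $\kappa(z_1)$ is $2$ or $1$. If $a\ge2$, the triangle on $z_iz_{i+1}$ has some $v_j$ as its third vertex. Consecutive such triangles share an edge, so $j$ does not depend on $i$. The bounds at $z_1$ and $z_a$ now give~(a), (b) or~(c) according as $1<j<r$, $j=r$ or $j=1$.

The sum $\sum\kappa(v_i)$ separates~(a) from the other two cases. In case~(a) every $\kappa(z_i)$ is $2$, so all counts are known. In cases~(b) and~(c), the counts at $v_2,\dots,v_{r-1}$ determine the smaller triangulation, and $\kappa(v_1)$ then determines the case.
\end{proof}

\subsection{Anti-canonical cycles}

In the next two lemmas $S$ is a smooth projective rational surface, and $D\in|-K_S|$ is a divisor which meets every curve on $S$. A negative curve not contained in $D$ is then a $(-1)$-curve, and it meets $D$ once.

\begin{lem}\label{lem:cycle}
Let $D=D_0+\dots+D_l$, with $l\ge3$, be a cycle of smooth rational curves with weights $(0,c_1,\dots,c_l)$. Put $w=(c_1+c_l,c_2,\dots,c_{l-1})$. For $1\le i<l$, let $u_i$ be the number of $(-1)$-curves outside $D$ which meet $D_i$.

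Then $w-u$ is the sequence of counts of some $\tau\in\cT(w)$. These $(-1)$-curves are disjoint, and contracting them gives a toric surface $S_\tau$, with boundary the image of $D$, which depends only on $\tau$ and $c_l$. Conversely, every $\tau\in\cT(w)$ defines such a toric surface, and blowing up $u_i$ distinct smooth points of the boundary on each $D_i$ gives a cycle with weights $(0,c_1,\dots,c_l)$.
\end{lem}
\begin{proof}
The pencil $|D_0|$ is a ruling with sections $D_1$ and $D_l$, and $D_2,\dots,D_{l-1}$ lie in one fibre. Two $(-1)$-curves of a fibre which meet make up the whole fibre. Hence the other components of this fibre are disjoint $(-1)$-curves, each meeting one of $D_2,\dots,D_{l-1}$. Any other reducible fibre consists of two $(-1)$-curves, one meeting each section.

The curves counted by the $u_i$ miss $D_0$, so they are among these fibre components. Once they are contracted, $D_2+\dots+D_{l-1}$ supports a whole fibre and every other fibre is irreducible. Now contract $(-1)$-curves in this chain until one component is left. We reach a Hirzebruch surface with two fibres and two disjoint sections, whose weights sum to zero.

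Regard the two sections as one vertex, carrying the sum of their weights. Together with the remaining component of the chain, it forms the polygon with two vertices and counts $(0,0)$. Undoing a contraction blows up a node and adds an ear. This proves both assertions.
\end{proof}

\begin{lem}\label{lem:two}
Let $D=L+Q$, where $L$ and $Q$ are smooth rational curves, so that $L\cdot Q=2$.
\begin{enumerate}
\item Suppose that $L^2\in\{0,1\}$. Then $Q^2\le4$. Either $S$ is the blow-up of $\PP^2$ at $1-L^2$ points of a line and $4-Q^2$ points of a conic, with strict transforms $L$ and $Q$; or $S=\FF_0$, $L^2=0$ and $Q^2=4$.
\item Suppose that $L^2=-1$ and $|Q^2|\le3$. Then $S$ is the blow-up of $\PP^2$ at the singular point and at $5-Q^2$ smooth points of an irreducible singular cubic. The cubic has strict transform $Q$, and $L$ lies over its singular point.
\end{enumerate}
\end{lem}
\begin{proof}
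If $L^2=1$, then $|L|$ defines a birational morphism to $\PP^2$. It contracts disjoint $(-1)$-curves meeting $Q$, and maps $Q$ to a conic.

If $L^2=0$, each reducible fibre of $|L|$ consists of two $(-1)$-curves meeting $Q$. Contract one in each fibre. We obtain $\FF_e$, on which $Q^2=4$, and $e\le1$ because the image of $D$ meets every curve. If there is a reducible fibre, we can arrange $e=1$, since changing one choice changes the parity of $e$. The $(-1)$-section of $\FF_1$ meets $L$, hence not $Q$, and we contract it.

In~(ii), contracting $L$ makes $Q$ an ample anti-canonical curve with a double point. Its self-intersection $Q^2+4$ lies between $1$ and $7$. The surface is therefore the blow-up of $\PP^2$ at $5-Q^2$ distinct points, and each exceptional curve meets $Q$ once.
\end{proof}

For fixed $L^2$ and $Q^2$, these plane configurations with a marked point of $L\cap Q$ have an irreducible parameter space. So do those in which $L$ and $Q$ are tangent. Indeed, once a point and a line through it are fixed, the relevant conics or cubics form an open subset of a linear system.

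%----------------------------------------------------------------------
\section{The Anti-canonical System}
%----------------------------------------------------------------------

Let $(Y,E)$ be a del~Pezzo pair and put $m=h^0(M)\ge h$. Write $|M|=|N|+\Phi$, where $\Phi$ is the fixed part, and let $\mu_i$ be the multiplicity of $E_i$ in $\Phi$. Linear systems on anti-canonical rational surfaces are studied in general by Harbourne~\cite{Ha}; here we argue directly.

\begin{pro}\label{pro:system}
If $E$ is a chain, then $|M|$ contains a smooth rational curve, and $|M|$ is base point free when $h\ge2$.

If $E$ is a fork, then every $(-1)$-curve meets $E$ at most once, and
\begin{equation}\label{eq:Phi}
\Phi=\sum\mu_i(E_i+C_i),\qquad M\cdot\Phi=h-m-1,
\end{equation}
where $C_i$ is the sum of the $(-1)$-curves meeting $E_i$. The $(-1)$-curves in $\Phi$ are disjoint, and $N$ has degree zero on them. If $m\ge2$, then $|N|$ is base point free, $N$ has positive degree on exactly one component $E_j$ of $E$, and $\mu_j=1$. In that case one of the following holds:
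\begin{enumerate}
\item[\rm(P)] $N\sim(m-1)F$, where $|F|$ is a ruling with section $E_j$;
\item[\rm(B)] $m\ge3$, $N\cdot E_j=1$, and $|N|$ defines a birational morphism onto $\PP(1,1,m-2)\subset\PP^{m-1}$.
\end{enumerate}
\end{pro}
\begin{proof}
If a $(-1)$-curve $C$ has $C\cdot E\ge2$, then $M\sim C$ by Lemma~\ref{lem:twice}. Then $h=1$, and $E$ is a chain by~\eqref{eq:basic}. Assume from now on that there is no such curve.

Let $G>0$ be a divisor contained in a member of $|M|$. Then $-(K_Y+G)$ is a non-zero effective class, so $|K_Y+G|=\emptyset$. Riemann--Roch gives
\begin{equation}\label{eq:genus}
(K_Y+G)\cdot G\le-2 .
\end{equation}
In particular, every component of a member of $|M|$ is smooth and rational.

A smooth rational curve $G$ with $G^2\ge0$ on a rational surface has $|G|$ base point free, $h^0(G)=G^2+2$ and $h^1(G)=0$. If $m\ge2$, a very general member of $|N|$ contains no negative curve, so $|N|$ is base point free. By Bertini's theorem there is a smooth rational curve $G$ such that either $N\sim(m-1)G$ and $G^2=0$, or $N\sim G$ and $G^2=m-2>0$. In both cases adjunction gives
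\begin{equation}\label{eq:adj}
G\cdot(E+\Phi)=2 .
\end{equation}
Moreover $h^1(N)=0$, and this is also true when $m=1$ and $N=0$.

Let $R$ be a component of $\Phi$. Since $h^0(N+R)=h^0(N)$ and $h^1(N)=0$, restriction to $R$ shows that $(N+R)\cdot R<0$. So $R$ lies in $E$, or is a $(-1)$-curve with $N\cdot R=0$. Two $(-1)$-curves of $\Phi$ cannot meet, since their sum would move.

For a $(-1)$-curve $C$ of multiplicity $c>0$ in $\Phi$, we now have
\[
1-C\cdot E=M\cdot C=\sum\mu_i\,E_i\cdot C-c .
\]
Thus $C$ meets some $E_i$, and $c=\mu_i$. Conversely, a $(-1)$-curve meeting a curve $E_i\subset\Phi$ has $M\cdot C=0$, so it lies in $\Phi$. This proves the formula for $\Phi$, and shows that $M\cdot\Phi=\sum\mu_i(2-\nu_i)$.

If $\Phi=0$, then $M$ is nef and $E$ is a chain. Since $M\cdot E=2=G\cdot E$, we have $M\sim G$, as required.

Suppose that $\Phi\ne0$. If $m=1$, then $h=1$ and $M\cdot\Phi=M^2=-1$. Let $m\ge2$. If $G\cdot\Phi=0$, then $N\cdot E\ge2$ by~\eqref{eq:adj}, so $E\cdot\Phi\le0$. Then $(K_Y+\Phi)\cdot\Phi=-(E+N)\cdot\Phi\geq0$, contrary to~\eqref{eq:genus}. Hence $G$ meets some $E_j\subset\Phi$, and~\eqref{eq:adj} gives $G\cdot E=G\cdot\Phi=\mu_j=1$. It follows that $M\cdot N=m-1$. So in all cases $M\cdot\Phi=h-m-1<0$, which forces $E$ to be a fork.

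It remains to describe the morphism when $N^2=m-2>0$. It is birational onto a surface $\Sigma\subset\PP^{m-1}$ of minimal degree. Such a surface is the plane, the Veronese surface, a smooth scroll, or the cone over a rational normal curve~\cite{EH}. The image of $E_j$ is a line $\ell$, and the rest of $E+\Phi$ is contracted, so $-K_\Sigma\sim N+2\ell$. The Veronese surface contains no line. On a smooth scroll, $-K_\Sigma-N$ has odd degree on the rulings. Hence $\Sigma=\PP(1,1,m-2)$.
\end{proof}

%----------------------------------------------------------------------
\section{The Proof of Theorem~\ref{thm:cyclic}}
%----------------------------------------------------------------------

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
The formula for the degree follows from~\eqref{eq:gamma} and Lemma~\ref{lem:basic}. Fix $h>\gamma$, and let $(Y,E)$ be a del~Pezzo pair of level $h$. By Proposition~\ref{pro:system}, a general $C\in|M|$ is a smooth rational curve with $C^2=h-2$. The anti-canonical divisor $E+C$ supports $H$, so it meets every curve. It is a nodal cycle, except possibly when $h=1$ and $r\le2$. We transform $(Y,E+C)$ into a surface with an anti-canonical divisor $(S,D)$ as follows.

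If $h=2$, take $S=Y$ and $D_0=C$.

If $h\ge3$, blow up a point of $C\cap E_r$. Then blow up the intersection of $C$ with the latest exceptional curve, $h-3$ more times. With $D_0=C$, the weights become $(0,b_1,\dots,b_{r-1},b_r+1,2,\dots,2,1)$.

If $h=1$, contract $(-1)$-curves of $E+C$ as in the definition of $w_1$. All weights stay positive, and if two are equal to $1$ then they are adjacent. The divisor always supports a class of positive square, so some weight equals $1$. There are two possible outcomes. In the first, two smooth curves of weights $(1,c)$ remain, and $1\le c\le3$ by the same positivity; this includes the cases $r\le2$. In the second, the weights are $(1,c_1,\dots,c_l,1)$ with $l\ge1$ and all $c_i\ge2$. We then contract the last curve and obtain the weights $(0,c_1,\dots,c_{l-1},c_l-1)$.

In every case $D$ meets every curve on $S$. We recover $Y$ from $(S,D)$ by reversing these steps, after marking a point of intersection if $D$ has two components.

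\emph{Suppose that $D$ has at most three components.} Then $\cT(w_h)$ has one element. Let $\cC$ be the class of pairs of level $h$ for which $|M|$ contains a smooth rational curve. It satisfies~(G2). If $D$ has two components, (G3) follows from Lemma~\ref{lem:two}, and (G1) follows by blowing up points on a line and a transverse conic. If $D$ has three components, blow up the node off $D_0$. Then Lemma~\ref{lem:cycle} with $l=3$ gives~(G1) and~(G3). So there is exactly one family.

\emph{Suppose that $D$ has at least four components.} The sequence $w$ of Lemma~\ref{lem:cycle} is then $w_h$. For $\tau\in\cT(w_h)$, let $\cC_\tau$ be the class of pairs obtained by blowing up $S_\tau$ as in that lemma and reversing the steps above. Conditions~(G1) and~(G3) hold by construction. Condition~(G2) holds because $C$ and the $(-1)$-curves persist. By Lemma~\ref{lem:cycle}, every del~Pezzo pair of level $h$ lies in some $\cC_\tau$.

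We claim that the pair determines $\tau$. If $h\le2$, the ruling on $S$ does not depend on any choice, so neither do the $u_i$. If $h\ge3$, a $(-1)$-curve on $Y$ which meets $E$ is disjoint from $C$. Hence, for $i\le r$, the number $u_i$ counts the $(-1)$-curves on $Y$ which meet $E_i$. By Lemma~\ref{lem:twos}, these numbers determine $\tau$.

The same descriptions show that reversing the labelling of $E$ reflects $\tau$. Reversal is a symmetry of the graph exactly when $q=q'$, so Lemma~\ref{lem:good} completes the proof.
\end{proof}

\begin{eg}\label{eg:CP}
Let $\sigma=\frac1k(1,1)$, so that $w_h=(k+2,2,\dots,2)$ for $h\ge3$. The fan at $v_1$ has $h-4$ triangles when $h\ge4$, so we obtain one family for each $2\le h\le k+6$. By Lemma~\ref{lem:twos} there is one further triangulation, with $h=6$; this is the family $B_k^{(k)}$ of~\cite{CP}. Level one occurs only for $k\le3$. For $k>3$ the total is $k+6$.
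\end{eg}

\begin{eg}
For the Du~Val points of types $\mathsf A_7$, $\mathsf A_8$ and $\mathsf A_9$, the sequence $w_1$ is $(3,2,2,2)$, $(3,2,2,2,2)$ and $(3,2,2,2,2,2)$ respectively. We recover the classical numbers $2$, $1$ and $0$ of families of degree one.
\end{eg}

%----------------------------------------------------------------------
\section{Classifying Fixed Parts}\label{sec:fixed}
%----------------------------------------------------------------------

In this section $(Y,E)$ is a del~Pezzo pair, and $E$ is a fork with centre $E_0$ and tips $T_1,T_2,T_3$. Let $x_1,x_2,x_3$ be the multiplicities of the tips in $\Phi$. By~\eqref{eq:basic} and~\eqref{eq:Phi},
\begin{equation}\label{eq:mu0}
\mu_0=1+x_1+x_2+x_3+(m-h)\ge1+x_1+x_2+x_3 .
\end{equation}
Let $u_i$ be the number of $(-1)$-curves in $\Phi$ meeting $E_i$, and put
\[
k_i=b_i-u_i-N\cdot E_i\le b_i .
\]
Intersecting $M\sim N+\Phi$ with $E_i$ gives
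\begin{equation}\label{eq:rec}
k_i\mu_i=\nu_i-2+\sum_{E_l\text{ adjacent to }E_i}\mu_l .
\end{equation}
If $\mu_i=0$ at a curve of valency two, then $\mu$ vanishes at both neighbours, and hence eventually at $E_0$. So $\mu_i>0$ unless $E_i$ is a tip.

The $k_i$ are weights on an auxiliary surface $\bar Y$. Blow up $m-1$ general points of $Y$. The unique member of $|N|$ through them becomes a disjoint union of $N\cdot E$ curves of weight $1$. Contract these and the $(-1)$-curves of $\Phi$, and call the result $\bar Y$. On $\bar Y$ the curve $E_i$ has weight $k_i$. The divisor $\bar\Phi=\sum\mu_iE_i$ satisfies $h^0(\bar\Phi)=1$, because only one member of $|M|$ passes through the chosen points.

\begin{lem}\label{lem:arm}
Let $E_1,\dots,E_r$ be an arm. Put $x=\mu_r$, $\mu'=\mu_1$, $d=\det(k_1,\dots,k_r)$ and $e=\det(k_1,\dots,k_{r-1})$. Then
\[
\mu_0=dx+e,\qquad d\mu'\equiv-1\pmod{\mu_0}.
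\]
The chain with weights $(k_1,\dots,k_{r-1})$ is negative definite. If $x>0$, so is the chain with weights $(k_1,\dots,k_r)$.
\end{lem}
\begin{proof}
Set $\mu_{r+1}=-1$. Then~\eqref{eq:rec} reads $\mu_{i-1}=k_i\mu_i-\mu_{i+1}$ for $1\le i\le r$, which gives $\mu_0=dx+e$. The numbers $\delta_i=\det(k_{i+1},\dots,k_r)$, with $\delta_r=1$ and $\delta_{r+1}=0$, satisfy the same recurrence. Therefore
\begin{equation}\label{eq:wronskian}
\delta_{i+1}\mu_i-\delta_i\mu_{i+1}=1\qquad(0\le i\le r).
\end{equation}
The case $i=0$ is the congruence. If $x=0$, then $\det(k_{i+1},\dots,k_{r-1})=\mu_i>0$ for $0\le i<r$, which proves definiteness in this case.

Let $x>0$. We must show that $\delta_i>0$ for $0\le i\le r$. If not, take the largest $i<r$ with $\delta_i\le0$. By~\eqref{eq:wronskian}, $\delta_i=0$ and $\delta_{i+1}=1$. The divisor $Z=\sum_{l>i}\delta_lE_l$ on $\bar Y$ then has $Z^2=0$ and $K_{\bar Y}\cdot Z=-2$, so $h^0(Z)\ge2$. By~\eqref{eq:wronskian} again, $\mu_l/\delta_l\ge\mu_r/\delta_r\ge1$ for $i<l\le r$. Hence $Z\le\bar\Phi$, contradicting $h^0(\bar\Phi)=1$.
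\end{proof}

\begin{pro}\label{pro:mu}
We have $m=h$. Either $\mu_0=1$ and $x_1=x_2=x_3=0$, or $A_2=[2,2]$ and one of the following holds:
\[
\begin{array}{c||c|c|c}
&A_3&(\mu_i)&(k_i)\\\hline
\sE_6&[2,2],\ [3,2]\text{ or }[2,3]&(2;\,1;\,1,0;\,1,0)&(2;\,1;\,2,*;\,2,*)\\
\sE_7&[2,2,2]&(3;\,1;\,2,1;\,2,1,0)&(2;\,2;\,2,1;\,2,2,*)\\
\sE_8&[2,2,2,2]&(5;\,2;\,3,1;\,4,3,2,1)&(2;\,2;\,2,2;\,2,2,2,1)
\end{array}
\]
The entries are in the order $(E_0;A_1;A_2;A_3)$, and $*$ stands for the original weight $b_i$.
\end{pro}

We call the first case \emph{principal} and the other three \emph{exceptional}.

\begin{proof}
If $\mu_0=1$, the claims follow from~\eqref{eq:mu0}. Assume that $\mu_0>1$, and write $d_i,e_i,\mu'_i$ for the numbers which Lemma~\ref{lem:arm} attaches to $A_i$. Among negative definite chains, the determinant increases with the weights. Thus $1\le e_i\le\bar e_i$, and $1\le d_i\le\bar d_i$ whenever $x_i>0$. At the centre, \eqref{eq:rec} gives
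\begin{equation}\label{eq:centre}
1+\mu'_1+\mu'_2+\mu'_3\equiv0\pmod{\mu_0},
\end{equation}
and each $\mu_i'$ is prime to $\mu_0$.

An arm of length one has $e_i=1$, so $\mu_i'=x_i>0$. This applies to $A_1$. If also $x_2>0$, then~\eqref{eq:mu0} rules out $d_1=1$, and so
\begin{equation}\label{eq:odd}
d_1=2,\qquad\mu_0=2x_1+1,\qquad x_1\ge x_2+x_3 .
\end{equation}
In the dihedral case we get $\mu_0=2x_1+1=2x_2+1$ by symmetry. Then~\eqref{eq:centre} says that $\mu_0$ divides $\mu_3'$, a contradiction.

So $\sigma$ is polyhedral, and $e_2\le2$. If $e_i>1$, the weights $k$ on $A_i$ without its tip are $(2)$, $(3)$, $(2,2)$ or $(2,2,2)$. The corresponding values of $e_i$ are $2,3,3,4$.

\emph{Case $x_2=0$.} Here $\mu_0=e_2=2$. By~\eqref{eq:mu0}, $x_1=1$ and $x_3=0$. Hence $d_1=1$ and $e_3=2$. This is $\sE_6$.

\emph{Case $x_2>0$, $x_3=0$.} By~\eqref{eq:odd}, $\mu_0=e_3$ is odd. So $\mu_0=3$ and $x_1=x_2=1$. Now~\eqref{eq:centre} forces $\mu'_2\equiv\mu'_3\equiv2\pmod3$. The weights on $A_3$ without its tip are therefore $(2,2)$, since $(3)$ would give $\mu_3'=1$. Also $d_2\equiv1\pmod 3$, so $d_2=1$ and $e_2=2$. This is $\sE_7$.

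\emph{Case $x_2,x_3>0$.} By~\eqref{eq:odd}, $d_2x_2+e_2=\mu_0\ge2x_2+3$. So $d_2=3$ and $\mu_0\ge5$. Multiply~\eqref{eq:centre} by $6d_3$ and use $d_i\mu_i'\equiv-1$. We find that $\mu_0$ divides $6-d_3$. Since $1\le d_3\le5$, this gives $\mu_0=5$ and $d_3=1$. Then $x_1=2$, $x_2=x_3=1$, $e_2=2$ and $e_3=4$. This is $\sE_8$.

In each case~\eqref{eq:rec} gives the remaining entries, and equality holds in~\eqref{eq:mu0}.
\end{proof}

The principal case is described by triangulations. To an arm $E_1,\dots,E_r$ attach the polygon with vertices $E_0,E_1,\dots,E_r$.

\begin{dfn}\label{dfn:fork}
A \emph{triangulation of the fork} is a triangulation of each of its three polygons. The count $\kappa(E_0)$ is summed over all three. The \emph{slack} is
\[
s(E_0)=b-1-\kappa(E_0),\qquad s(E_i)=b_i-\kappa(E_i)\quad(i\neq0).
\]
The triangulation is \emph{admissible} if $s(E_i)\ge0$ whenever $E_i$ is not a tip.

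A \emph{pivot} is a vertex $E_j$ joined to a tip $T$ by a side or a diagonal. Its \emph{depth} $p$ is the number of triangles at $T$ between the edges $TE_0$ and $TE_j$. Thus $E_0$ is the only pivot of depth zero.
\end{dfn}

A triangulation of the fork defines multiplicities by the rule of Conway--Coxeter~\cite{CC}. Give $E_0$ the value $1$ and each tip $T$ the value $0$. Build each polygon from its side $E_0T$ by adding ears, and give every new vertex the sum of the values of its two neighbours.

By induction on the number of ears, the value is $1$ exactly at the pivots. Moreover, the value at the first curve of an arm equals the number of triangles at $E_0$ in that polygon. The same induction shows that the values solve~\eqref{eq:rec} with
\begin{equation}\label{eq:k}
k_0=1+\kappa(E_0),\qquad k_i=\kappa(E_i)\quad\text{when }\nu_i=2 .
\end{equation}

\begin{lem}\label{lem:principal}
In the principal case there is a unique triangulation of the fork which defines the $\mu_i$. It is admissible and satisfies~\eqref{eq:k}.
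\end{lem}
\begin{proof}
By Lemma~\ref{lem:arm}, on each arm the chain $(k_1,\dots,k_{r-1})$ is negative definite with determinant $1$. If it is non-empty it has a weight equal to $1$, and contracting that curve preserves both properties. Reversing the successive contractions builds a triangulation with counts $k_1,\dots,k_{r-1}$ at $E_1,\dots,E_{r-1}$, and these counts determine it. By~\eqref{eq:rec}, the $k_i$ and the $\mu_i$ on the arms determine each other, and they determine $k_0$. Admissibility follows from $k_i\le b_i$.
\end{proof}

%----------------------------------------------------------------------
\section{Surfaces with a Non-cyclic Point}
%----------------------------------------------------------------------

By~\eqref{eq:gammafork}, the level of a del~Pezzo surface with a non-cyclic point is $h=\lceil K_X^2\rceil$, and every $h\ge1$ satisfies $h>\gamma$.

\begin{thm}\label{thm:list}
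Let $\sigma$ be non-cyclic. The families of type $\sigma$ and level $h$ correspond bijectively to the following data, taken up to symmetries of the fork.
\begin{enumerate}
\item For $h=1$: an admissible triangulation with $s(T_3)\ge-2$, or an exceptional case allowed by the arms of $\sigma$.
\item For $h\ge2$, in the principal case: an admissible triangulation, a pivot $E_j$ of depth $p$, and a triple $y$ of integers indexed by the tips, with $y(T)\le s(T)$ for each tip $T$, of one of two kinds:
\begin{enumerate}
\item[\rm(P)] $s(E_j)\ge h-1$, and $y=(0,0,0)$ if $p=0$, or $y=(1,p,-p)$ if $p\ge1$;
\item[\rm(B)] $h\ge3$, $s(E_j)\ge1$, and $y=(1,\,p+1,\,h-2-p)$ or $y=(1,\,p+h-2,\,1-p)$.
\end{enumerate}
The last entry of $y$ belongs to the tip of the arm containing $E_j$, or to $T_3$ if $p=0$. The first two entries belong to the other tips, in either order.
\item For $h\ge2$, in the exceptional cases:
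\begin{enumerate}
\item[\rm(a)] $\sE_6$, with an ordered pair $(1,h-1)$ or $(h-1,1)$ whose entries are at most the weights of $T_2$ and $T_3$ respectively;
\item[\rm(b)] $\sE_6$, with $A_3=[3,2]$ and $h\in\{2,3,4\}$;
\item[\rm(c)] $\sE_7$, with $h=2$.
\end{enumerate}
\end{enumerate}
\end{thm}

We attach a good class to each datum and show that every del~Pezzo pair lies in exactly one of these classes. The theorem then follows from Lemma~\ref{lem:good}.

\subsection{Case $h=1$}

Take multiplicities $\mu_i$ given by an admissible triangulation or by an exceptional case. Consider the pairs of level one on which $M\sim\sum\mu_i(E_i+C_i)$. Here, for $\mu_i>0$, the divisor $C_i$ consists of $b_i-k_i$ $(-1)$-curves, each meeting $E$ only once and in $E_i$, and all these curves are disjoint.

This class satisfies~(G2). By~\S\ref{sec:fixed}, a del~Pezzo pair of level one has $h^0(M)=1$ and lies in exactly one such class. It remains to check~(G1) and~(G3).

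For a del~Pezzo member, $Y$ is the blow-up of $\bar Y$ at distinct smooth points of $E$, and $-K_{\bar Y}\sim E+\bar\Phi$. Since $H$ is supported on $E+\Phi$, the divisor $E$ meets every curve on $\bar Y$. It suffices to describe $\bar Y$.

\emph{The principal case.} Remove ears to contract all curves of valency two. The centre now has weight $1$, and each tip $T$ has weight $s(T)$. In particular $T_1$ has weight $2$. Contract $E_0$ and then $T_1$. The images $L$ of $T_2$ and $Q$ of $T_3$ are tangent, their sum is anti-canonical, and
\[
L^2=2-s(T_2),\qquad Q^2=2-s(T_3).
\]
If $\sigma$ is polyhedral, then $s(T_2)\in\{1,3\}$ and $-1\le s(T_3)\le5$. If $\sigma$ is dihedral, then $L^2=0$. So Lemma~\ref{lem:two} applies in both cases, and gives $s(T_3)\ge-2$ and~(G3). The surface $\FF_0$ of that lemma can occur only in the dihedral case. It is then replaced by $\FF_1$ if we contract $T_2$ instead of $T_1$, which amounts to a symmetry of the fork.

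Conversely, let $s(T_3)\geq-2$. Take a line tangent to a conic. Blow up $s(T_2)-1$ other points on the line and $s(T_3)+2$ other points on the conic, and reverse the contractions. This proves~(G1).

\emph{The case $\sE_6$.} Contract $T_1$. We obtain a chain of five curves whose three middle curves have weights $(2,1,2)$. The image of $\bar\Phi$ is the fibre supported on these three curves. A general fibre closes the chain up to an anti-canonical cycle. Lemma~\ref{lem:cycle}, for the triangulation with counts $(1,2,1,2)$, gives~(G1) and~(G3).

\emph{The cases $\sE_7$ and $\sE_8$.} Here $K_{\bar Y}^2=2$ by~\eqref{eq:basic}. One arm ends in a $(-1)$-curve. Contract that arm, then $E_0$, and then the remaining arm other than $T_1$. For $\sE_7$ we reach a surface with $K^2=8$ on which $-K\sim2T_1$ is ample; it is a smooth quadric with a plane section. For $\sE_8$ we reach a surface with $K^2=9$ and $-K\sim3T_1$; it is the plane with a line.

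Conversely, start from the quadric (respectively the plane). Blow up four (respectively three) infinitely near points along $T_1$. Then blow up a non-nodal point of the latest exceptional curve, two (respectively four) times. This proves~(G1) and~(G3).

\subsection{Case $h\ge2$}

Let $(Y,E)$ be del~Pezzo, let $E_j$ be as in Proposition~\ref{pro:system}, and let $f$ be the morphism given by $|N|$. Then $N\cdot E_j=h-1$ in case~(P), and $N\cdot E_j=1$ in case~(B). Call the connected components of $E-E_j$ \emph{branches}. Consider the $(-1)$-curves $C$ with $C\cdot E=1$ and $N\cdot C=0$.

In case~(P), a reducible fibre with no component in $E$ consists of two $(-1)$-curves, exactly one of which meets $E$. Any other reducible fibre contains exactly one branch, because $E_j$ is a section. Its remaining components are disjoint $(-1)$-curves meeting that branch.

In case~(B), the $(-1)$-curves contracted by $f$ are disjoint, by negative definiteness. Each of them meets $E$, since otherwise $1=M\cdot C=\Phi\cdot C=0$.

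So in both cases the curves $C$ are disjoint. Let $W$ be the surface obtained by contracting them all. On $W$, each branch supports a whole fibre of $f$. There are no other reducible fibres in case~(P), and no other contracted curves in case~(B). We draw two conclusions, which remain valid after further contractions inside the branches.
\begin{enumerate}[label=(\arabic*)]
\item A reducible branch contains a curve of weight $1$.
\item Suppose that all branches are irreducible. In case~(P) they have weight $0$. In case~(B), one has weight $h-2$ and the others have weight $1$.
\end{enumerate}
For the last statement, note that when $h\ge4$ the line $f(E_j)$ passes through the vertex of the cone.

If $\mu_i>0$, the weight of $E_i$ on $W$ is $k_i+N\cdot E_i$. Every weight on $W$ is at most the corresponding weight on $Y$. Only the weights of the tips outside $\Phi$ remain to be found.

\emph{The principal case.} Since $\mu_j=1$, the curve $E_j$ is a pivot, and $s(E_j)\ge N\cdot E_j$. Write the weight of a tip $T$ on $W$ as $\kappa(T)+y(T)$, so that $y(T)\le s(T)$. Order $y=(y_1,y_2,y_3)$ as in the theorem. Remove ears, contracting the corresponding curves, until only the $p$ triangles in the definition of the depth remain.

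If $p=0$, the branches are now the three tips, with weights $y_1,y_2,y_3$. Then~(2) gives the listed values of $y$.

If $p\ge1$, one branch is a tip of weight $y_3+p$. The other consists of a chain of $p$ curves of weight $2$, starting at $E_0$, and two tips of weights $y_1,y_2$ attached to $E_0$. By~(1) we may assume that $y_1=1$. Contract that tip, and then the $p$ curves in turn. This leaves one curve of weight $y_2-p$. By~(2), $y_2-p=y_3+p=0$ in case~(P), and $\{y_2-p,\,y_3+p\}=\{1,h-2\}$ in case~(B). These are the listed values.

\emph{The exceptional cases.} We need $\mu_j=1$ and $1\le N\cdot E_j\le b_j-k_j$. The table in Proposition~\ref{pro:mu} leaves four possibilities. In each of them $N\cdot E_j=1$, so case~(P) holds if $h=2$ and case~(B) holds if $h\ge3$. Let $t_2,t_3$ be the weights of $T_2,T_3$ on $W$.
\begin{itemize}
\item $\sE_6$ with $E_j=T_1$. The only branch has weights $(t_2,2,2,2,t_3)$. By~(1), one end has weight $1$. Contracting four curves from that end lowers the weight of the other end by one. So~(2) gives $\{t_2,t_3\}=\{1,h-1\}$. This is~(iii)(a).
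\item $\sE_6$ with $E_j$ the first curve of $A_3=[3,2]$. The branches have weights $(1,2,2,t_2)$ and $(t_3)$, and the first contracts to a curve of weight $t_2-1$. Since $t_2,t_3\le2$, the solutions of~(2) are $(t_2,t_3)=(1,0),(2,1),(2,2)$, with $h=2,3,4$ respectively. This is~(iii)(b).
\item $\sE_7$ with $E_j=T_2$. By~(1), $t_3=1$. Contract $A_3$, then $E_0$, then the first curve of $A_2$. This leaves $T_1$ with weight $0$, so $h=2$. This is~(iii)(c).
\item $\sE_8$ with $E_j=T_3$. All weights on the branch are $2$, contrary to~(1).
\end{itemize}

\emph{The classes.} In case~(P), these contractions end at a Hirzebruch surface, on which $E$ consists of a minimal section and at most three fibres. In case~(B), they end at $\FF_{h-2}$ blown up in at most two points of a fibre. There $E$ consists of the negative section, that fibre and the exceptional curves.

Given any datum in~(ii) or~(iii), start from this final configuration and reverse the contractions to obtain $W$. The inequalities in the datum say that the weights on $W$ are at most the $b_i$. We can therefore blow up distinct smooth points of $E$ to obtain a pair $(Y,E)$ of type $\sigma$. Let $\cC$ be the class of pairs obtained in this way. It satisfies~(G3). It satisfies~(G2), because the same contractions can be made in any small deformation.

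Let $N$ be the pull-back of $h-1$ fibres in case~(P), and of the hyperplane class of $\PP(1,1,h-2)\subset\PP^{h-1}$ in case~(B). It is base point free, with $h^0(N)=h$. The components of $E$ span $\Pic(W)\otimes\QQ$. So~\eqref{eq:rec} shows that $-K_W-E\sim N+\sum\mu_iE_i$, and this relation pulls back to $Y$. Hence $|M|\ne\emptyset$, and
\[
M^2=M\cdot N+\sum\mu_i(2-\nu_i)=(h-1)-1 .
\]
The pair therefore has level $h$, which proves~(G1).

We have shown that every del~Pezzo pair of level $h$ lies in one of these classes. Conversely, a del~Pezzo member of $\cC$ has $h^0(M)=h$ by Proposition~\ref{pro:mu}, so $N$ is the moving part of $|M|$. The pair thus determines $N$, the $\mu_i$ and $W$, and hence the datum. This completes the proof of Theorem~\ref{thm:list}.\qed

%----------------------------------------------------------------------
\section{The Proof of Theorem~\ref{thm:fork}}
%----------------------------------------------------------------------

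\subsection{Dihedral singularities}

Here $s(T_1)=s(T_2)=2$, and only the polygon $E_0,\dots,E_r$ of $A_3$ needs to be triangulated. For $h=1$, the conditions of Theorem~\ref{thm:list} say that the counts at $E_r,E_0,\dots,E_{r-1}$ are bounded by $(b_r+2,b-1,b_1,\dots,b_{r-1})$. This is the sequence $w_2$ of the chain $[2,b-1,b_1,\dots,b_r]$.

Let $h\ge2$ and put $a=h-2$. Then
\[
w_{h+1}=(3,\,b-1,\,b_1,\dots,b_{r-1},\,b_r+1,\,2,\dots,2),
\]
and we name the corresponding vertices $v,E_0,\dots,E_r,z_1,\dots,z_a$.

Let $\tau'$ be a triangulation of $v,E_0,\dots,E_r$, and let $E_j$ be the third vertex of its triangle on $vE_r$. Collapsing the side $vE_r$ gives a triangulation $\tau$ of $E_0,\dots,E_r$ in which $E_j$ is a pivot. The map $\tau'\mapsto(\tau,E_j)$ is a bijection. If $\kappa$ denotes the counts of $\tau$, and $p$ the depth of $E_j$, then $\tau'$ has counts
\[
p+1\text{ at }v,\qquad\kappa(E_j)+1\text{ at }E_j,\qquad\kappa(E_r)-p+1\text{ at }E_r,
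\]
and $\kappa(E_i)$ at every other vertex.

Now insert the $z_i$ as in Lemma~\ref{lem:twos}, regarding $a=0$ as case~(a). The result lies in $\cT(w_{h+1})$ exactly when $\tau$ is admissible and the following conditions hold in the respective cases:
\[
\begin{array}{llll}
\text{(a)}&p\le2,&s(E_j)\ge a+1,&s(T_3)\ge-p;\\
\text{(b)}&p+1\le2,&s(E_j)\ge1,&s(T_3)\ge a-p;\\
\text{(c)}&p+a\le2,&s(E_j)\ge1,&s(T_3)\ge1-p.
\end{array}
\]
Up to exchanging $T_1$ and $T_2$, these are the data of kind~(P) and the two forms of kind~(B). The two forms coincide exactly when $a=1$, as do~(b) and~(c).

The fork has further symmetries only if $A_3=[2]$. Their only effect is to identify $y=(1,1,2)$ with $y=(1,2,1)$ when $h=4$. This proves part~(i).

\subsection{Polyhedral singularities}

An arm of length at most two has one triangulation. The other arms have two each which respect the bounds at the vertices of valency two. Their counts, starting from $E_0$, are
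\[
(1,2,1,2),\ (2,1,2,1)\quad\text{for }[2,2,2],\qquad(1,2,2,1,3),\ (3,1,2,2,1)\quad\text{for }[2,2,2,2].
\]
A pivot with positive slack lies on an arm in just three situations:
\begin{itemize}
\item the first curve of an arm $[b_1,b_2]$, with depth $1$ and slack $b_1-1$;
\item the curve next to the tip in $(1,2,1,2)$, with depth $2$ and slack $1$;
\item the curve next to the tip in $(1,2,2,1,3)$, with depth $3$ and slack $1$.
\end{itemize}

Table~\ref{tab:poly} has one row for each resulting triangulation of the fork. Put $\beta=1+\kappa(E_0)$, so that the row is admissible exactly when $b\ge\beta$. Recall that $s(T_1)=2$. By Theorem~\ref{thm:list}, an admissible row contributes:
\begin{itemize}
\item one family of level $1$;
\item if $s(T_3)\geq0$, one family of kind~(P) with pivot $E_0$ at each level $2\le h\le b-\beta+1$;
\item the families with a pivot on an arm, whose levels are in the fifth column;
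\item if $b>\beta$, the families of kind~(B) with pivot $E_0$, whose levels are in the last column.
\end{itemize}

\begin{table}[ht]
\[
\begin{array}{cc||c|c|l|l}
A_2&A_3&\beta&s(T_2),s(T_3)&\text{pivot on an arm}&\text{(B), pivot }E_0\\\hline
{[3]}&[3]&1&3,3&&3,4,4,5\\
{[3]}&[2,2]&2&3,1&2,3,3,4,4,4&3,4,4,5\\
{[2,2]}&[2,2]&3&1,1&2,3,4&3,4\\\hline
{[3]}&[4]&1&3,4&&3,4,4,4,5,5,6\\
{[2,2]}&[4]&2&1,4&2,3,3,4,4,4,5&3,4,4,5,6\\
{[3]}&[2,2,2]&2&3,0&2,2,3,4&\\
{[3]}&[2,2,2]&3&3,1&&3,4,4,5\\
{[2,2]}&[2,2,2]&3&1,0&2&\\
{[2,2]}&[2,2,2]&4&1,1&2,3,4&3,4\\\hline
{[3]}&[5]&1&3,5&&3,4,4,4,5,5,6,7\\
{[2,2]}&[5]&2&1,5&2,3,3,4,4,4,5,6&3,4,4,5,6,7\\
{[3]}&[3,2]&2&3,1&2,3,3,3,4,4,4&3,4,4,5\\
{[3]}&[2,3]&2&3,2&2,3,3,4,4,4,5,5&3,4,4,4,5\\
{[2,2]}&[3,2]&3&1,1&2,2,3,3,3,4,4&3,4\\
{[2,2]}&[2,3]&3&1,2&2,2,3,3,3,4,4,4,5&3,4,4\\
{[3]}&[2,2,2,2]&2&3,-1&2&\\
{[3]}&[2,2,2,2]&4&3,1&&3,4,4,5\\
{[2,2]}&[2,2,2,2]&3&1,-1&&\\
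{[2,2]}&[2,2,2,2]&5&1,1&2,3,4&3,4
\end{array}
\]
\caption{Principal families with a polyhedral point. A level is repeated once for each family, and the symmetry is taken into account when $A_2=A_3$.}
\label{tab:poly}
\end{table}

The exceptional families exist for every $b\ge2$. They have $A_2=[2,2]$ and the following levels:
\[
\begin{array}{c||c|c|c|c|c}
A_3&[2,2]&[3,2]&[2,3]&[2,2,2]&[2,2,2,2]\\\hline
h&1,2,3&1,2,2,3,3,3,4&1,2,3,3,4&1,2&1
\end{array}
\]
Adding these contributions gives the table in part~(ii).\qed

%----------------------------------------------------------------------
\section{Cascades}
%----------------------------------------------------------------------

\begin{proof}[Proof of Theorem~\ref{thm:cascade}]
Let $\cC$ be one of the good classes constructed above, with degree $h-\gamma>1$. Let $\cC'$ consist of the blow-ups of its members at one point outside $E$. These pairs have level $h-1>\gamma$. They also have $|M|\ne\emptyset$, because $h^0(M)\ge h\ge2$ before the blow-up. By stability of the exceptional curve, $\cC'$ is closed under small deformations.

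Contracting a $(-1)$-curve in the smooth locus of a del~Pezzo surface gives a del~Pezzo surface. So the del~Pezzo members of $\cC'$ are blow-ups of del~Pezzo members of $\cC$, and~(G3) holds for $\cC'$. Thus $\cC'$ is good. By Lemma~\ref{lem:good} it has del~Pezzo members, and they lie in one family.

Every family of degree greater than one is therefore joined to exactly one family of lower degree, obtained by blowing up a general point of a general member. A family of degree at most one is joined to no family of lower degree. Hence each cascade contains exactly one family of degree at most one, and all its other families lead to that one.

Finally, let $r\ge4$, and take a non-palindromic chain $[b_1,\dots,b_r]$ with every $b_i\ge r$. Then $q+q'+2\le n$, so the families of degree at most one are those of level two. Every triangulation of the $(r-1)$-gon lies in $\cT(w_2)$. The number of cascades is therefore the Catalan number $\frac1{r-2}\binom{2r-6}{r-3}$, which is unbounded.
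\end{proof}

\begin{rem}
Theorem~\ref{thm:cascade} reduces the existence of a del~Pezzo surface of type $\sigma$ to the lowest level. A cyclic singularity occurs exactly when $\cT(w_1)\ne\emptyset$ if $q+q'+2>n$, and exactly when $\cT(w_2)\ne\emptyset$ otherwise. A dihedral singularity occurs exactly when $\cT(b_r+2,b-1,b_1,\dots,b_{r-1})\ne\emptyset$. Every polyhedral singularity occurs, and has at most three cascades.
\end{rem}

\end{document}
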